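\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{Ass}[equation]{Assumption}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Ord}{\mathbf{Ord}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\awfs}{{\normalfont\textsc{awfs}}}
\newcommand{\wfs}{{\normalfont\textsc{wfs}}}
\newcommand{\lofs}{{\normalfont\textsc{lofs}}}
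\newcommand{\kz}{{\normalfont\textsc{kz}}}
\newcommand{\sperp}{{\pitchfork\!\!\pitchfork}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Fill}{Fill}

\begin{document}
\title[Cofibrantly generated factorisation systems are algebraic]
{Cofibrantly generated weak factorisation systems are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove three results on the generation of factorisation systems in
categories that need not be locally presentable. First, the hypothesis of
Quillen's small object argument already implies the conclusion of Garner's.
Hence every cofibrantly generated weak factorisation system, and every
cofibrantly generated model structure, is algebraic. The same method gives
cofibrant \textsc{kz}-generation, and generation by double categories, on
locally ranked 2-categories. Secondly, on such a 2-category the underlying
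weak factorisation system of a lax orthogonal one can be cofibrantly generated
only if its diagonal fillers are unique up to unique isomorphism. Thirdly, the
dual of the small object argument is false for topological spaces, already for
a single map between finite $T_0$ spaces.
\end{abstract}
\maketitle

\section{Introduction}

Most weak factorisation systems (\wfs s) are constructed by Quillen's small
object argument. It starts from a set of morphisms $I$ in a cocomplete
category, and asks only that the domains of $I$ be small with respect to
relative $I$-cell complexes. Algebraic weak factorisation systems (\awfs s),
introduced by M.~Grandis and W.~Tholen \cite{GT}, are a richer structure in
which the two halves of the factorisation form a comonad and a monad. They are
constructed by R.~Garner's version of the argument \cite{Garner}, which is
stated under hypotheses of a different kind. Every object of the category must
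be small, either with respect to all sufficiently filtered colimits or with
respect to sufficiently filtered unions of subobjects. Generation by double
categories \cite{BG}, and the theorem that accessible \wfs s are algebraic
\cite[Prop.~3.5]{GKR}, were developed for locally presentable categories.

I.~L\'opez Franco \cite{LF} took up the problem of going beyond local
presentability. His interest was in the lax orthogonal factorisation systems
(\lofs s) of \cite{CLF}, which are \awfs s on a 2-category whose chosen
diagonal fillers have a universal property. He defined cofibrant
\kz-generation, showed that it produces \lofs s, and proved an existence
theorem for locally ranked categories enriched in posets. He also showed that
the \lofs\ on $T_0$ spaces whose fibrant objects are the continuous lattices
is not cofibrantly generated, in any of the senses of the term. This article
is concerned with three questions that arise from that work.

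The first is how much smallness the algebraic theory needs. Our main result,
Theorem~\ref{thm:quillen}, says that for a set of generators it needs no more
than Quillen's argument does. Garner's \awfs\ always exists, and its
factorisation is a retract of a cellular one. The theorem applies to small
categories of generators too. The difficulty is that Garner's transfinite
sequence identifies redundant cells. These identifications need not be
cofibrations, so Quillen's hypothesis says nothing about the colimit of the
sequence. We keep the redundant cells, select among them once the construction
has ended, and then split an idempotent. It follows that \emph{every}
cofibrantly generated model category carries an algebraic model structure in
the sense of E.~Riehl \cite{Riehl}. A variant of the proof extends the
existence theorem of \cite{LF} from posets to 2-categories, and that of
\cite{BG} to categories such as topological spaces.

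The second question is whether the example of continuous lattices is
exceptional. We show that it is not. On a locally ranked 2-category, a \lofs\
whose underlying \wfs\ is cofibrantly generated is orthogonal up to
equivalence (Corollary~\ref{cor:lax}). The failure of \kz-generation in that
example has a separate cause, which is sobriety (Theorem~\ref{thm:sober}).

The third question concerns the dual procedure. The left morphisms of the
example are the embeddings. These are the maps with the left lifting property
against the map from the Sierpi\'nski space to the point, so the \wfs\ is
\emph{fibrantly} generated in the terminology of \cite{BHKKRS}. Many notions
of general topology can be defined by lifting against maps of finite spaces.
Whether the resulting classes always provide factorisations is a question that
arises in the programme of M.~Gavrilovich and K.~Pimenov \cite{GP}. We give a
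negative answer, in \textsc{zfc} (Theorem~\ref{thm:finite}).

The contents are arranged as follows. Section~\ref{sec:background} fixes
notation and states the results we quote. The main theorem is proved in
Section~\ref{sec:quillen} and applied to model categories in
Section~\ref{sec:model}. Section~\ref{sec:ranked} treats enriched and double
categorical generation. Section~\ref{sec:lax} shows that cofibrant generation
and proper lax orthogonality exclude each other. The last two sections are
about topological spaces: Section~\ref{sec:sober} deals with sobriety and
Section~\ref{sec:finite} with fibrant generation.

\section{Background on factorisation systems}
\label{sec:background}

Categories are locally small, and we use the axiom of choice.

\subsection{Lifting properties and cell complexes}

A morphism $\sigma=(\sigma_0,\sigma_1)\colon f\to g$ of the arrow category
$\C^\two$ will be called a \emph{square}. A \emph{filler} for $\sigma$ is a
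morphism $d\colon\cod f\to\dom g$ with $d\cdot f=\sigma_0$ and
$g\cdot d=\sigma_1$. For a class of morphisms $I$, we write $I^\square$ for
the class of those $g$ such that every square from a member of $I$ to $g$ has
a filler, and define ${}^\square I$ dually. A \wfs\ is a pair
$(\mathcal{L},\mathcal{R})$ with $\mathcal{R}=\mathcal{L}^\square$ and
$\mathcal{L}={}^\square\mathcal{R}$, such that each morphism is a member of
$\mathcal{L}$ followed by a member of $\mathcal{R}$.

Suppose that $\C$ is cocomplete. A \emph{relative $I$-cell complex} is a
transfinite composite of pushouts of coproducts of members of $I$.

\begin{df}
\label{df:permits}
A set $I$ \emph{permits the small object argument} if there is a limit ordinal
$\lambda$ with the following property. For each continuous chain
$(X_\alpha)_{\alpha<\lambda}$ of relative $I$-cell complexes, every morphism
from the domain of a member of $I$ to $\colim X_\alpha$ factors through some
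$X_\alpha$.
\end{df}

This holds when the domains of $I$ are small relative to the relative $I$-cell
complexes in the sense of \cite[\S2.1]{Hovey}. Quillen's argument shows that
$({}^\square(I^\square),I^\square)$ is then a \wfs, and the \wfs s of this
form are called \emph{cofibrantly generated}.

\subsection{Lifting operations}

An \awfs\ $(\mathsf{L},\mathsf{R})$ consists of a functorial factorisation
$f=Rf\cdot Lf$ together with a comonad structure on $L$ and a monad structure
on $R$, related by a distributive law; see \cite{Garner,BG}. The
$\mathsf{R}$-algebras compose, and so are the vertical morphisms of a double
category. The \emph{underlying} \wfs\ consists of the retracts of
$\mathsf{L}$-coalgebras and the retracts of $\mathsf{R}$-algebras.

Let $\J$ be a small category and $U\colon\J\to\C^\two$ a functor. A
\emph{lifting operation} $\phi$ on a morphism $g$ assigns a filler
$\phi(\sigma)$ to each square $\sigma\colon Uj\to g$, naturally in $j$. The
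pairs $(g,\phi)$ form a category $\J^\pitchfork$, whose morphisms
$t\colon(g,\phi)\to(g',\phi')$ are the squares that satisfy
$t_0\cdot\phi(\sigma)=\phi'(t\cdot\sigma)$ for all $\sigma$. Lifting
operations compose too. An \awfs\ is \emph{cofibrantly generated by $\J$} if
its double category of algebras is isomorphic to $\J^\pitchfork$ over $\C$.

\subsection{Enriched generation and lax orthogonality}

We follow \cite[\S8]{BG} and \cite[\S\S3--5]{LF}. Let $\V$ be $\Cat$ or the
category $\Ord$ of posets, and let $(\mathsf{E},\mathsf{M})$ be a
$\V$-enriched \awfs\ on $\V$. We always assume it to be accessible, ie $M$
preserves $\kappa$-filtered colimits for some $\kappa$. For morphisms $f$ and
$g$ of a $\V$-category $\C$ there is a \emph{comparison functor}
\begin{equation}
\label{eq:comparison}
\C(\cod f,\dom g)\longrightarrow\C^\two(f,g),\qquad
d\longmapsto(d\cdot f,g\cdot d).
\end{equation}
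Its fibre $\Fill(\sigma)$ over a square $\sigma$ is the category of fillers of
$\sigma$. The morphisms of $\Fill(\sigma)$ are the 2-cells $\gamma$ for which
$\gamma\cdot f$ and $g\cdot\gamma$ are identities.

Given a $\V$-functor $U\colon\J\to\C^\two$ with small domain, the functors
\eqref{eq:comparison} with $f=Uj$ define a $\V$-functor
\[
W_U\colon\C^\two\longrightarrow[\J^{\mathrm{op}},\V]^\two .
\]
The monad $\mathsf{M}$ acts pointwise on its codomain, and
$\J^{\pitchfork_{\mathsf{M}}}$ is the pullback along $W_U$ of the
$\V$-category of $\mathsf{M}$-algebras. Its objects are thus morphisms $g$
with an $\mathsf{M}$-algebra structure on $W_Ug$.

Now let $\mathbb{J}=(\J\rightrightarrows\J_0)$ be a category internal to small
$\V$-categories, with an internal functor to the squares of $\C$. We call this
a \emph{small double category over $\C$}. Composition gives
$U'\colon\J\times_{\J_0}\J\to\C^\two$, and one defines
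$\mathbb{J}^{\sperp_{\mathsf{M}}}$ by an equaliser
\begin{equation}
\label{eq:equaliser}
\mathbb{J}^{\sperp_{\mathsf{M}}}\longrightarrow\J^{\pitchfork_{\mathsf{M}}}
\rightrightarrows(\J\times_{\J_0}\J)^{\pitchfork_{\mathsf{M}}}.
\end{equation}
One of the parallel $\V$-functors lifts against a composite at once, and the
other does so in two steps. We shall only use that both lie over $\C^\two$.

An \awfs\ is \emph{cofibrantly $(\mathsf{E},\mathsf{M})$-generated} by $\J$,
or by $\mathbb{J}$, if its double category of algebras is
$\J^{\pitchfork_{\mathsf{M}}}$, respectively
$\mathbb{J}^{\sperp_{\mathsf{M}}}$. The ordinary notions are recovered when
$\C$ is locally discrete and the $\mathsf{M}$-algebras are the split
epimorphisms. One speaks of \emph{cofibrant \kz-generation} when the
$\mathsf{M}$-algebras are the functors equipped with a left adjoint whose unit
is an identity.

A \lofs\ is a $\V$-enriched \awfs\ whose monad is lax idempotent. In a \lofs,
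if $f$ is a coalgebra and $g$ an algebra, then \eqref{eq:comparison} has a
left adjoint with identity unit \cite[Thm.~6.6]{CLF}. In particular each of
its fibres has an initial object.

\subsection{Rank}

Let $\cM$ be a subcategory of a cocomplete category. An \emph{$\cM$-diagram}
is a small diagram that factors through $\cM$. An object has \emph{$\cM$-rank
at most $\kappa$} if its hom-functor into sets preserves $\kappa$-filtered
colimits of $\cM$-diagrams. The category is \emph{locally $\cM$-ranked} if
every object has an $\cM$-rank. For $\V$-categories these terms refer to the
underlying category. Locally presentable categories are examples, for any
$\cM$. So are the categories $\Top$ of spaces and $\Top_0$ of $T_0$ spaces,
with $\cM$ the embeddings.

The next proposition collects what we need from \cite[\S\S3, 5, 7, 9]{LF}. Its
second part rests on the characterisation of \awfs s in \cite[Thm.~6]{BG}.

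\begin{prop}
\label{prop:quoted}
Let $\C$ be a cocomplete $\V$-category, and let $\mathcal{D}$ be
$\J^{\pitchfork_{\mathsf{M}}}$ or $\mathbb{J}^{\sperp_{\mathsf{M}}}$ as above.
\begin{enumerate}
\item $W_U$ has a left adjoint, and $\mathcal{D}\to\C^\two$ creates limits. In
particular, idempotents split in $\mathcal{D}$.
\item Suppose that $\C$ has cotensor products with $\two$, as any locally
discrete $\C$ does. If the ordinary functor underlying $\mathcal{D}\to\C^\two$
has a left adjoint, then the generated \awfs\ exists.
\item If $\C$ is locally $\cM$-ranked then, for some regular $\kappa$, the
$\kappa$-filtered colimits of $\cM$-diagrams are preserved by $W_U$ and
created by $\mathcal{D}\to\C^\two$.
\item Suppose that $\C$ is complete and $(\mathsf{E},\mathsf{M})$ is a \lofs,
as it is for \kz-generation. Then any \awfs\ generated by a small
$\V$-category is a \lofs. If all small $\V$-categories over $\C^\two$ generate
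\awfs s, the same holds for small double categories.
\end{enumerate}
\end{prop}

\subsection{Cones over the identity}

A \emph{cone over the identity} of a category $\A$ is an object $Q$ with
morphisms $c_A\colon Q\to A$, one for each object $A$, such that
$t\cdot c_A=c_B$ for all $t\colon A\to B$. The following lemma is standard;
compare \cite[\S X.1]{MacLane}.

\begin{lemma}
\label{l:cone}
Let $(Q,c)$ be a cone over the identity of $\A$. Then $c_Q$ is idempotent. If
$c_Q=1$, then $Q$ is initial. If $c_Q$ splits through $Q_0$, then $Q_0$ is
initial.
\end{lemma}
\begin{proof}
Any $t\colon Q\to A$ satisfies $t\cdot c_Q=c_A$, which gives the first two
claims. If $c_Q=m\cdot r$ and $r\cdot m=1_{Q_0}$, the morphisms $c_A\cdot m$
form a cone whose component at $Q_0$ is $r\cdot c_Q\cdot m=1$.
\end{proof}

\section{Existence under Quillen's hypothesis}
\label{sec:quillen}

In this section $\C$ is an ordinary cocomplete category, and
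$U\colon\J\to\C^\two$ is a functor with small domain.

For a presheaf $P$ on $\J$, let $P*U\in\C^\two$ be the colimit of $U$ weighted
by $P$. A square $\tau\colon P*U\to g$ is the same as a natural family of
squares $\tau(p)\colon Uj\to g$, indexed by the elements $p\in Pj$. A filler
for $\tau$ is the same as a natural family of fillers for the $\tau(p)$.

The inclusion $m\colon P'\subseteq P$ of a subpresheaf induces a morphism out
of a pushout
\[
\widehat m\colon\dom(P*U)+_{\dom(P'*U)}\cod(P'*U)\longrightarrow\cod(P*U).
\]
A square $\widehat m\to g$ amounts to a pair $(\tau,d)$. Here $\tau$ is a
natural family of squares indexed by $P$, and $d$ is a natural family of
fillers $d(p)$ for those $\tau(p)$ with $p$ in $P'$. A filler for $(\tau,d)$
is an extension of $d$ to a natural family of fillers indexed by $P$.

\begin{df}
We write $\widehat\J$ for the set of the morphisms $\widehat m$, where $P$
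ranges over the quotients of representable presheaves and $P'$ over the
subpresheaves of $P$.
\end{df}

When $\J$ is a set of morphisms $I$, regarded as a discrete category, each
representable has a single element. So $\widehat\J$ consists of the members of
$I$ and of isomorphisms.

\begin{theorem}
\label{thm:quillen}
If $\widehat\J$ permits the small object argument, then the \awfs\
$(\mathsf{L},\mathsf{R})$ cofibrantly generated by $\J$ exists. Each $Lf$ is a
retract of a relative $\widehat\J$-cell complex.
\end{theorem}
\begin{proof}
Fix $f\colon X\to Y$ and let $\A=f\downarrow\J^\pitchfork$. An object $a$ of
$\A$ consists of $(g_a,\phi_a)\in\J^\pitchfork$ and a square
$u_a\colon f\to g_a$. By Proposition~\ref{prop:quoted} it is enough to find an
initial object of $\A$. Idempotents split in $\A$, so by Lemma~\ref{l:cone} it
is enough to find a cone over its identity.

Let $\lambda$ be as in Definition~\ref{df:permits}. We first construct a
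continuous chain $(X_\alpha)_{\alpha\leq\lambda}$ with compatible morphisms
$f_\alpha\colon X_\alpha\to Y$, together with squares
\[
c^\alpha_a\colon f_\alpha\longrightarrow g_a
\]
that are natural in $a$ and compatible with the chain. Set $f_0=f$ and
$c^0_a=u_a$, and take colimits at limit ordinals.

Suppose that stage $\alpha$ has been defined. Call a square
$(\tau,d)\colon\widehat m\to f_\alpha$, with $\widehat m\in\widehat\J$,
\emph{admissible} if
\begin{equation}
\label{eq:admissible}
(c^\alpha_a)_0\cdot d(p)=\phi_a\bigl(c^\alpha_a\cdot\tau(p)\bigr)
\qquad\text{for all $a\in\A$ and all $p$ in $P'$.}
\end{equation}
The admissible squares form a set. Obtain $X_{\alpha+1}$ from $X_\alpha$ by
attaching a copy of $\widehat m$ along each of them, and let $f_{\alpha+1}$ be
the induced morphism to $Y$. The cell attached along $(\tau,d)$ is a filler
for the composite square $\widehat m\to f_{\alpha+1}$. It is therefore a
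natural family of fillers $e(p)$, indexed by $P$, that extends the image of
$d$.

By \eqref{eq:admissible}, the family $\phi_a(c^\alpha_a\cdot\tau(p))$, for $p$
in $P$, is a filler for $c^\alpha_a\cdot(\tau,d)\colon\widehat m\to g_a$.
Hence $c^\alpha_a$ has a unique extension
$c^{\alpha+1}_a\colon f_{\alpha+1}\to g_a$ that satisfies, on each new cell,
\begin{equation}
\label{eq:cells}
(c^{\alpha+1}_a)_0\cdot e(p)=\phi_a\bigl(c^\alpha_a\cdot\tau(p)\bigr)
\qquad\text{for all $p$ in $P$.}
\end{equation}
This extension is natural in $a$, because the morphisms of $\A$ preserve the
lifting operations. The construction of the chain is complete, and we write
$c_a=c^\lambda_a$.

Next we equip $f_\lambda$ with a lifting operation that all the $c_a$
preserve. Let $N$ be the presheaf $\C^\two(U-,f_\lambda)$. Consider the pairs
formed by a subpresheaf $N'\subseteq N$ and a natural family of fillers
$\phi(\sigma)$, for $\sigma$ in $N'$, such that
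\begin{equation}
\label{eq:preserved}
(c_a)_0\cdot\phi(\sigma)=\phi_a(c_a\cdot\sigma)
\qquad\text{for all $a\in\A$ and all $\sigma$ in $N'$.}
\end{equation}
These pairs form a set, ordered by extension, in which every chain has a
union. Let $(N',\phi)$ be a maximal one. We claim that $N'=N$.

Let $\sigma$ be an element of $N$ and let $P\subseteq N$ be the subpresheaf it
generates, which is a quotient of a representable. Let $m$ be the inclusion of
$P'=P\cap N'$ in $P$. The inclusion $P\subseteq N$ and the restriction of
$\phi$ to $P'$ form a square $\widehat m\to f_\lambda$. By hypothesis its
domain component factors through some $X_\alpha$ with $\alpha<\lambda$. So the
square is the composite of a square $(\tau,d)\colon\widehat m\to f_\alpha$
with $f_\alpha\to f_\lambda$.

Since $c^\alpha_a$ is the restriction of $c_a$, equation \eqref{eq:preserved}
says that $(\tau,d)$ is admissible. The image in $X_\lambda$ of the
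corresponding cell is a natural family of fillers indexed by $P$. It agrees
with $\phi$ on $P\cap N'$, and it satisfies \eqref{eq:preserved} by
\eqref{eq:cells}. Thus $\phi$ extends to $N'\cup P$. By maximality $\sigma$
lies in $N'$, which proves the claim.

We now have an object $Q$ of $\A$, consisting of $(f_\lambda,\phi)$ and the
square $f\to f_\lambda$. By \eqref{eq:preserved} each $c_a$ is a morphism
$Q\to a$, and by naturality these morphisms form a cone over the identity. The
free object on $f$ is obtained by splitting $c_Q$. This idempotent restricts
to the identity on $X$ and on $Y$, so $Lf$ is a retract of $X\to X_\lambda$.
\end{proof}

\begin{cor}
\label{cor:algebraic}
Every set of morphisms $I$ that permits the small object argument cofibrantly
generates an \awfs, whose underlying \wfs\ is
$({}^\square(I^\square),I^\square)$. In particular, every cofibrantly
generated \wfs\ on a cocomplete category underlies an \awfs.
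\end{cor}
\begin{proof}
The morphisms that admit a lifting operation against $I$ are the members of
$I^\square$, and this class is closed under retracts.
\end{proof}

In the situation of the corollary one may leave the isomorphisms out of
$\widehat\J$. Condition \eqref{eq:admissible} is then vacuous, and $f_\lambda$
is exactly the output of Quillen's argument. The lifting operation $\phi$
depends on choices, but the object obtained by splitting $c_Q$ does not.

\begin{ex}
Let $I$ be a set of cofibrations in a simplicial model category. Take
$\J=\Delta\times I$ and $U([n],i)=\Delta^n\otimes i$. A lifting operation on
$g$ is a section, for each $i$, of the simplicial map from the space of
fillers to the space of squares $i\to g$. The members of $\widehat\J$ are
pushout-products of members of $I$ with inclusions of finite simplicial sets,
and so they are cofibrations. The \awfs\ therefore exists whenever their
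domains are small relative to the cofibrations.
\end{ex}

\begin{rmk}
When relative cell complexes are monomorphisms, one can avoid redundancy by
attaching a cell to a lifting problem only when it first appears. This
approach is found in \cite{RB}, \cite{Nikolaus} and \cite{Athorne}. The
morphisms $\widehat m$ are Leibniz constructions, of the kind used in
\cite{CS} to study Garner's sequence for categories of generators. In general,
two lifting problems may become equal after each has received a cell. Garner's
sequence then identifies the two cells, and the hypotheses of
\cite[Thm.~4.4]{Garner} are what ensures that it converges all the same.
Theorem~\ref{thm:quillen} makes no assertion about the convergence of that
sequence.
\end{rmk}

\section{Algebraic model structures}
\label{sec:model}

An \emph{algebraic model structure} \cite{Riehl} on a model category consists
of two \awfs s and a morphism from the first to the second. Their underlying
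\wfs s must be (trivial cofibrations, fibrations) and (cofibrations, trivial
fibrations), respectively. Riehl constructs these for cofibrantly generated
model categories that satisfy Garner's hypotheses. That proviso can now be
removed. We use the definition of cofibrantly generated model category of
\cite[Def.~2.1.17]{Hovey}.

\begin{theorem}
Every cofibrantly generated model category admits an algebraic model
structure. In particular it has a cofibrant replacement comonad and a fibrant
replacement monad.
\end{theorem}
\begin{proof}
Let $I$ and $J$ be the generating cofibrations and trivial cofibrations, and
let $(\mathsf{L},\mathsf{R})$ be the \awfs\ generated by $I$. Put
$J'=\{Lj:j\in J\}$. Each $Lj$ is a trivial cofibration with the same domain as
$j$, and $j$ is a retract of it. So $(J')^\square$ is the class of fibrations.
The domains of $J$ are small relative to all trivial cofibrations by
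\cite[Prop.~2.1.16]{Hovey}, so $J'$ permits the small object argument. Let
$(\mathsf{L}',\mathsf{R}')$ be the \awfs\ it generates.

The members of $J'$ are cofree $\mathsf{L}$-coalgebras. The canonical fillers
of $\mathsf{R}$-algebras against them define a double functor from the
$\mathsf{R}$-algebras to $(J')^\pitchfork$ over $\C$. By \cite[\S2]{BG} such
double functors are the same as morphisms
$(\mathsf{L}',\mathsf{R}')\to(\mathsf{L},\mathsf{R})$. For the last claim,
restrict $\mathsf{L}$ to morphisms out of the initial object, and
$\mathsf{R}'$ to morphisms into the terminal object.
\end{proof}

\section{Existence in the locally ranked case}
\label{sec:ranked}

Double categories and \kz-generation impose further relations between fillers,
and Theorem~\ref{thm:quillen} does not cover them. For these we assume ranks,
and again construct a cone over the identity.

\begin{Ass}
\label{ass:ranked}
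$\C$ is a cocomplete $\V$-category with cotensor products with $\two$. Its
underlying category has an orthogonal factorisation system $(\cE,\cM)$ such
that:
\begin{enumerate}
\item $\cE$ consists of epimorphisms and $\cM$ of monomorphisms;
\item every family of members of $\cE$ with a common domain, possibly large,
has a wide pushout;
\item $\C$ is locally $\cM$-ranked.
\end{enumerate}
\end{Ass}

The second condition holds if each object has only a set of $\cE$-quotients.
We give $\C^\two$ the componentwise factorisation system.

\begin{theorem}
\label{thm:ranked}
Under Assumption~\ref{ass:ranked}, every small $\V$-category over $\C^\two$,
and every small double category over $\C$, cofibrantly
$(\mathsf{E},\mathsf{M})$-generates an \awfs. If $\C$ is complete and
$(\mathsf{E},\mathsf{M})$ is a \lofs, then this \awfs\ is a \lofs.
\end{theorem}
\begin{proof}
We treat a double category $\mathbb{J}$; for a $\V$-category one omits all
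mention of $W'$. Write $W=W_U$ and $W'=W_{U'}$, and let $G\dashv W$. Choose a
regular $\kappa$ such that $M$ preserves $\kappa$-filtered colimits, and $W$
and $W'$ preserve $\kappa$-filtered colimits of $\cM$-diagrams.

Fix $f\in\C^\two$, and let $\A$ be the ordinary category
$f\downarrow\mathbb{J}^{\sperp_{\mathsf{M}}}$. An object $a$ consists of a
morphism $g_a$, an algebra structure $\mu_a\colon MWg_a\to Wg_a$ and a square
$u_a\colon f\to g_a$. By Proposition~\ref{prop:quoted} and Lemma~\ref{l:cone},
both claims will follow once we have a cone over the identity of $\A$.

By a \emph{cone on $h\in\C^\two$} we mean a family of squares
$c_a\colon h\to g_a$, natural in $a$. Call it \emph{reduced} if any member of
$\cE$ through which all the $c_a$ factor is invertible. We need three facts.
\begin{enumerate}
\item Each cone factors as a member of $\cE$ followed by a reduced cone, its
\emph{reduction}. To see this, take the wide pushout of all the members of
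$\cE$ through which the cone factors. The induced family is natural and
reduced because $\cE$ consists of epimorphisms and is closed under
composition.
\item Any morphism of cones whose domain is reduced lies in $\cM$, since its
$\cE$-part is invertible.
\item A reduced cone is jointly monic. Indeed, if all its components identify
a parallel pair, they factor through the coequaliser of the pair. This
coequaliser lies in $\cE$, as $\cM$ consists of monomorphisms.
\end{enumerate}

We define a chain of reduced cones $(h_\alpha,c^\alpha)$ for $\alpha<\kappa$.
The first is the reduction of $(f,u)$. At a limit ordinal we reduce the
colimit of the preceding cones. At a successor we reduce the cone on
$h_\alpha+GMWh_\alpha$ given by the $c^\alpha_a$ and the transposes of
\[
\mu_a\cdot MWc^\alpha_a\colon MWh_\alpha\longrightarrow Wg_a .
\]
Let $(h,c)$ be the colimit of the chain. By the second fact the chain is an
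$\cM$-diagram, so $W$, $W'$ and $MW$ preserve this colimit.

Each family $(Wc^\alpha_a)_a$ is jointly monic, by the third fact and because
$W$ is a right adjoint. Filtered colimits in $\V$ are computed on sets of
objects and of arrows, so the family $(Wc_a)_a$ is jointly monic. The same
holds for $(W'c_a)_a$.

The second summand at stage $\alpha+1$ gives a morphism
$\nu_\alpha\colon MWh_\alpha\to Wh$ with
$Wc_a\cdot\nu_\alpha=\mu_a\cdot MWc^\alpha_a$. As the $Wc_a$ are jointly
monic, the $\nu_\alpha$ form a cocone. They induce $\mu\colon MWh\to Wh$ with
\[
Wc_a\cdot\mu=\mu_a\cdot MWc_a\qquad\text{for all $a$.}
\]
The unit and associativity laws for $\mu$ hold after composition with each
$Wc_a$, and therefore hold. Thus $(h,\mu)$ is an object of
$\J^{\pitchfork_{\mathsf{M}}}$, and the $c_a$ are morphisms there.

The parallel pair in \eqref{eq:equaliser} gives two algebra structures on
$W'h$. For either of them, each $W'c_a$ is a morphism into one and the same
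algebra $W'g_a$. Since the $W'c_a$ are jointly monic, the two structures
coincide. So $(h,\mu)$ lies in $\mathbb{J}^{\sperp_{\mathsf{M}}}$, and with
the square $f\to h$ it is the vertex of a cone over the identity of $\A$.
\end{proof}

\begin{cor}
Every small double category over $\Top$, or over $\Top_0$, cofibrantly
generates an \awfs.
\end{cor}

\begin{rmk}
The existence theorem of \cite[\S10]{LF} requires that $\V=\Ord$ and that
$(\mathsf{E},\mathsf{M})$ be a \lofs. In that case the associativity law and
the equations \eqref{eq:equaliser} hold automatically. That theorem does not
ask that $\cM$ consist of monomorphisms. Kan injective objects, which
correspond to the fibre over a terminal object, are treated in \cite{ASV} and
\cite{DLS}. For ordinary double categories, \cite[Thm.~6.2]{vdB} dispenses
with local presentability, but asks for smallness with respect to all chains
of a given shape. Passing to $\cE$-quotients at each stage, as we do above, is
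a device of the transfinite constructions in \cite{Kelly}.
\end{rmk}

\section{Lax orthogonality and cofibrant generation}
\label{sec:lax}

We now ask when the underlying \wfs\ of a \lofs\ is cofibrantly generated.
Throughout the section $\C$ is a complete and cocomplete $\V$-category that is
locally ranked with respect to the split monomorphisms. The last condition
follows from Assumption~\ref{ass:ranked}, under which split monomorphisms lie
in $\cM$.

\begin{theorem}
\label{thm:lax}
Let $I$ be a set of morphisms and $\ell\colon A\to B$ a morphism of $\C$.
Suppose that each member of $I^\square$ is a retract of a morphism $g'$ such
that every square $\ell\to g'$ has an initial filler. Then every filler of a
square from $\ell$ to a member of $I^\square$ is initial.
\end{theorem}
\begin{proof}
Let $w$ be a filler of a square from $\ell$ to $g\in I^\square$. Pulling $g$
back along the codomain component of the square does not change the category
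of fillers. So we may assume that $g\colon X\to B$, that $g\cdot w=1$, and
that the square is $\sigma=(w\cdot\ell,1)$.

Choose a regular cardinal $\lambda$ that bounds the ranks of the domains of
$I$ and of the tensor product $\two*B$. For $i<\lambda$, let $X^i\to B$ be the
$i$th power of $g$ in $\C/B$; it lies in $I^\square$. For $i\leq j$ there is a
split monomorphism $X^i\to X^j$ over $B$ that fills the new coordinates with
$w$. Let $u_i\colon X^i\to Z$ be the colimit of this chain, and
$z\colon Z\to B$ the induced morphism. Note that $u_0\colon B\to Z$ is a
section of $z$. A morphism from a domain of $I$ to $Z$ factors through some
$u_i$, so $z\in I^\square$.

Consider the square $\rho=(u_0\cdot\ell,1)\colon\ell\to z$. By hypothesis
$\Fill(\rho)$ is a retract of a category with an initial object. The image of
that object is the vertex $d$ of a cone $c$ over the identity of
$\Fill(\rho)$. The 2-cell $c_{u_0}\colon d\Rightarrow u_0$ is a morphism
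$\two*B\to Z$, so it factors through some $u_j$.

Let $q\colon Z\to X$ be the coordinate indexed by $j$. Explicitly,
$q\cdot u_i$ is that projection when $j<i$, and is $w\cdot z\cdot u_i$ when
$i\leq j$. Then
\begin{equation}
\label{eq:identity}
q\cdot c_{u_0}=w\cdot z\cdot c_{u_0}=1_w ,
\end{equation}
and in particular $q\cdot d=w$. Let $t\colon X\to X^{j+1}\to Z$ be the
morphism over $B$ whose coordinate $j$ is the identity and whose other
coordinates are $w\cdot g$. It satisfies $q\cdot t=1$ and $t\cdot w=u_0$.

Composition with $t$ and with $q$ gives functors
$\Fill(\sigma)\to\Fill(\rho)\to\Fill(\sigma)$ whose composite is the identity.
The 2-cells $q\cdot c_{t\cdot e}\colon w\Rightarrow e$, for
$e\in\Fill(\sigma)$, thus form a cone over the identity. Its component at $w$
is \eqref{eq:identity}, so $w$ is initial by Lemma~\ref{l:cone}.
\end{proof}

\begin{cor}
\label{cor:lax}
Suppose that the underlying \wfs\ of a \lofs\ on $\C$ has right class
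$I^\square$ for some set $I$. Then the comparison functor
\eqref{eq:comparison} is an equivalence for every coalgebra $f$ and every
algebra $g$. If $\V=\Ord$, the \wfs\ is an orthogonal factorisation system.
\end{cor}
\begin{proof}
The theorem applies with $\ell=f$, since the members of $I^\square$ are
retracts of algebras. So the fibres of \eqref{eq:comparison} are groupoids.
This functor has a left adjoint with identity unit. The components of the
counit lie in the fibres, and are therefore invertible. For the last claim, an
equivalence of posets is an isomorphism, and uniqueness of fillers passes to
retracts.
\end{proof}

\begin{ex}
In $\Cat$, a square from $0\colon\mathbf{1}\to\two$ to
$\mathcal{X}\to\mathbf{1}$ is an object $x$, and its category of fillers is
$x\downarrow\mathcal{X}$. So the \wfs\ that underlies the \lofs\ of
opfibrations is not cofibrantly generated, although the \lofs\ is
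\kz-generated by one functor \cite[\S5]{LF}.

In $\Top_0$, the square from $\emptyset\to1$ to $S\to1$, where $S$ is the
Sierpi\'nski space, has two fillers. So no \lofs\ in which the point is
cofibrant and $S$ is fibrant has a cofibrantly generated underlying \wfs. This
includes the case proved in \cite[\S11]{LF}. A result of the same kind for
embeddings of posets is in \cite{AHRT}.
\end{ex}

The rank of $\two*B$ cannot be dispensed with, even if $I$ permits the small
object argument.

\begin{ex}
Consider the $\Ord$-category of complete lattices and maps that preserve all
infima. Let $j\colon0\to F$ be the morphism from the initial object to the
free object on one generator. The comparison functor for $j$ and $g$ is $g$
itself. It has a left adjoint with identity unit exactly when $g$ is
surjective. So the objects of $\{j\}^{\pitchfork_{\mathsf{M}}}$, for the
$\mathsf{M}$ of \kz-generation, are the surjections, and its morphisms are the
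squares that preserve least preimages.

Given a square from $f\colon X\to Y$ to a surjection, pull the surjection back
to $Y$. Then restrict it to the subset generated under infima by the image of
$X$ and the least preimages. The result has cardinality bounded in terms of
$f$, so free objects exist by the adjoint functor theorem. By
Proposition~\ref{prop:quoted}, $j$ cofibrantly \kz-generates a \lofs. The
underlying \wfs\ has right class $\{j\}^\square$, so it is cofibrantly
generated. It is not orthogonal, since the square from $j$ to $F\to1$ has two
fillers.
\end{ex}

\section{Sober spaces}
\label{sec:sober}

Corollary~\ref{cor:lax} says nothing against \kz-generation. On $\Top_0$ there
is a second obstruction, which applies to all forms of generation and does not
depend on laxness. We may enrich $\Top_0$ discretely, by the specialisation
order, or by its opposite. A space $A$ is \emph{fibrant} if $A\to1$ lies in
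the right class of the underlying \wfs.

\begin{theorem}
\label{thm:sober}
Suppose that an \awfs\ on $\Top_0$ is cofibrantly
$(\mathsf{E},\mathsf{M})$-generated by a small $\V$-category or a small double
category. If all its fibrant spaces are sober, then they are all $T_1$.
\end{theorem}
\begin{proof}
Suppose that some fibrant space is not $T_1$. It is a retract of an algebra
$A$ over $1$, so $A$ has points $a\neq b$ with $a\in\overline{\{b\}}$. For
$i\leq j$, map $A\times A^i$ to $A\times A^j$ by filling the new coordinates
with the first one. These maps are embeddings. They are also morphisms of
algebras, being built from projections. By Proposition~\ref{prop:quoted}, the
colimit $Z$ over $i<\lambda$ is an algebra for any large regular $\lambda$.

Let $p\colon Z\to A$ be the first coordinate, and $q_i\colon Z\to A$ the
coordinate indexed by $i$, so $q_i=p$ on $A\times A^i$. Let
$x_i=(a,b,b,\dots)\in A\times A^i$. The $x_i$ form a chain in the
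specialisation order, so their closure in $Z$ is irreducible. If $Z$ is sober,
this closure has a generic point $x$, which lies in some $A\times A^i$.

Now $p(x)\in\overline{\{a\}}$, because $p(x_j)=a$ for all $j$. On the other
hand $b=q_i(x_{i+1})$ lies in the closure of $q_i(x)=p(x)$. Hence
$b\in\overline{\{a\}}$, which is impossible in a $T_0$ space.
\end{proof}

\begin{ex}
The monads of filters, proper filters, prime filters and completely prime
filters have as algebras the continuous lattices, the continuous Scott
domains, the stably compact spaces and the sober spaces \cite{EF}. Each of
these classes consists of sober spaces and contains the Sierpi\'nski space. So
none of them is the class of fibrant objects of an \awfs\ generated as in the
theorem. The first case is the one treated in \cite[\S11]{LF}.
\end{ex}

\section{Fibrant generation by finite spaces}
\label{sec:finite}

In this section we construct a map $s$ between finite $T_0$ spaces for which
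the pair $({}^\square s,({}^\square s)^\square)$ is not a \wfs. We identify
finite $T_0$ spaces with finite posets, the open sets being the up-closed
ones.

Let $C=\{0,1,2,3,\infty\}$, ordered so that each of $0$, $2$, $\infty$ lies
below each of $1$, $3$. Its elements will be called \emph{colours}. Put
$B=C\times\{0<1\}$, and call the two coordinates of an element of $B$ its
colour and its \emph{bit}. Let $E$ be the set $B\times B\times\{0,1\}$, with
the order whose only strict inequalities are
\begin{equation}
\label{eq:order}
(p,b,0)<(p',b',1)\quad\text{if $b\leq b'$ and either $p=b'$ or $p'=b$.}
\end{equation}
Our map is
\[
s\colon E\longrightarrow B,\qquad s(p,b,\varepsilon)=b .
\]
The idea is that a lifting through $s$ records, at each point of a zigzag, the
value taken at a neighbouring point.

The zigzags we need are transfinite. Write an ordinal as $\xi=\delta+n$, with
$n$ finite and $\delta$ zero or a limit, and call $\xi$ even or odd according
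to $n$. Its colour $k(\xi)$ is $\infty$ if $\xi$ is a non-zero limit, and
$n\bmod4$ otherwise. Fix a limit ordinal $\alpha>\omega$. For $0<\xi<\alpha$
choose an ultrafilter $u_\xi$ on $\alpha$ as follows. If $\xi=\eta+1$, it is
principal at $\eta$. If $\xi$ is a limit, it contains
$\{\eta:\beta<\eta<\xi,\ k(\eta)=3\}$ for every $\beta<\xi$. For even $\xi$,
therefore, $u_\xi$-almost all ordinals are odd.

Let $X_\alpha$ be the set $\alpha$ with the following topology. A subset $O$
is open if, for each even $\xi\in O$, we have $\xi+1\in O$ and, when $\xi>0$,
also $O\in u_\xi$. Odd ordinals are isolated, and any set that contains all of
them is open, so $X_\alpha$ is $T_0$. A function $h$ from $X_\alpha$ to a
finite poset is continuous exactly when, for each even $\xi$,
\begin{equation}
\label{eq:continuity}
h(\xi)\leq h(\xi+1),\qquad\text{and if $\xi>0$,}\quad
h(\xi)\leq h(\eta)\ \text{for $u_\xi$-almost all $\eta$.}
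\end{equation}
For example, $k\colon X_\alpha\to C$ is continuous. Given
$g\colon X_\alpha\to B$ and $\xi>0$, let $g^-(\xi)$ be the value that $g$
takes $u_\xi$-almost everywhere. Define $g^-(0)$ arbitrarily.

\begin{lemma}
\label{l:exists}
Every continuous $g\colon X_\alpha\to B$ lifts through $s$.
\end{lemma}
\begin{proof}
Put $h(\xi)=(g^-(\xi),g(\xi),\varepsilon(\xi))$, where $\varepsilon(\xi)$ is
$0$ for even $\xi$ and $1$ for odd $\xi$. We have $g^-(\xi+1)=g(\xi)$, and
$g^-(\xi)=g(\eta)$ for $u_\xi$-almost all $\eta$. By \eqref{eq:order}, the
conditions \eqref{eq:continuity} for $g$ imply those for $h$.
\end{proof}

\begin{lemma}
\label{l:unique}
Let $g\colon X_\alpha\to B$ be continuous, and suppose that $g(\xi)$ has
colour $k(\xi)$ for all $\xi$. Let $h=(p,g,\varepsilon)$ be any continuous
lifting of $g$. Then $\varepsilon(\xi)$ is the parity of $\xi$ for all $\xi$,
and $p(\xi)=g^-(\xi)$ for all $\xi\geq\omega$.
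\end{lemma}
\begin{proof}
Even and odd ordinals have different colours, so we may take the inequalities
\eqref{eq:continuity} for $h$ to be strict. This determines $\varepsilon$. It
also shows that, for every $\xi>0$, even or odd,
\begin{equation}
\label{eq:either}
p(\xi)=g(\eta)\quad\text{or}\quad p(\eta)=g(\xi)
\qquad\text{for $u_\xi$-almost all $\eta$.}
\end{equation}
Call $\xi>0$ \emph{good} if $p(\xi)=g^-(\xi)$. By \eqref{eq:either}, $\eta+1$
is good whenever $p(\eta)\neq g(\eta+1)$. The colours of $g^-(\eta)$ and
$g(\eta+1)$ differ for all $\eta>0$, so the successor of a good ordinal is
good.

It remains to show that non-zero limits are good. Suppose that $\delta$ is the
least one that is not. By \eqref{eq:either}, $p(\eta)=g(\delta)$ for
$u_\delta$-almost all $\eta$. So there are $\eta<\eta'<\delta$, both of colour
$3$, such that $p(\eta)$ and $p(\eta')$ have colour $\infty$. As $g(\eta+1)$
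has colour $0$, the ordinal $\eta+1$ is good. By induction and the minimality
of $\delta$, all the ordinals strictly between $\eta$ and $\delta$ are good.
In particular $p(\eta')=g^-(\eta')$ has colour $2$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:finite}
Neither in $\Top$ nor in $\Top_0$ can the map $\emptyset\to B$ be factorised
as a member of ${}^\square s$ followed by a member of
$({}^\square s)^\square$. Thus ${}^\square s$ is not the left class of a \wfs.
\end{theorem}
\begin{proof}
Suppose that $\emptyset\to K\xrightarrow{\pi}B$ is such a factorisation. Let
$\alpha$ be an uncountable cardinal larger than the number of open subsets of
$K$. For $\beta<\alpha$, let $D_\beta$ be the set of odd ordinals below
$\beta$, which is open in $X_\alpha$. We write $\chi$ for characteristic
functions.

By Lemma~\ref{l:exists}, $\emptyset\to X_\alpha$ lies in ${}^\square s$. So
there is a continuous $\varphi\colon X_\alpha\to K$ with
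$\pi\cdot\varphi=(k,\chi_{D_\omega})$. Let $\mathcal{O}$ be the set of
preimages under $\varphi$ of the open subsets of $K$. It is closed under
unions and contains $D_\omega$. We shall show that it contains $D_\beta$ for
every even $\beta$ with $\omega\leq\beta<\alpha$. These sets are distinct, so
this contradicts the choice of $\alpha$.

Let $P=\varphi^{-1}(O)\in\mathcal{O}$. Consider the map $K\to B$ whose colour
is that of $\pi$ and whose bit is $\chi_O$. Since $\emptyset\to K$ lies in
${}^\square s$, this map has a lifting $h\colon K\to E$. Then $h\cdot\varphi$
lifts $(k,\chi_P)$, and Lemma~\ref{l:unique} applies to it. The sets
\begin{align*}
E'&=\{(p,b,\varepsilon):\text{$\varepsilon=1$ or $p$ has bit $1$}\},\\
E''&=\{(p,b,\varepsilon):\text{$\varepsilon=1$ and $p$ has bit $1$}\}
\end{align*}
are open in $E$. So their preimages $P'$ and $P''$ under $h\cdot\varphi$ lie
in $\mathcal{O}$. By the lemma:
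\begin{enumerate}
\item an even $\xi\geq\omega$ lies in $P'$ if and only if $P\in u_\xi$;
\item $P''$ consists of odd ordinals and, for even $\xi\geq\omega$, we have
$\xi+1\in P''$ if and only if $\xi\in P$.
\end{enumerate}

Now suppose that $D_\beta\in\mathcal{O}$, with $\beta\geq\omega$ even. For
even $\xi\geq\omega$ we have $D_\beta\in u_\xi$ if and only if $\xi\leq\beta$.
Applying the first operation to $D_\beta$, and the second to the result, we
obtain
\[
D_{\beta+2}=D_\omega\cup(D_\beta')''\in\mathcal{O}.
\]
At a limit ordinal $\beta>\omega$, the set $D_\beta$ is the union of the
earlier ones. This completes the induction.
\end{proof}

\begin{rmk}
That \emph{proper classes} of continuous maps may fail to generate
factorisations goes back to the non-reflective orthogonality classes of
\cite{TAR}. For abelian groups, Eklof and Shelah \cite{ES} showed it
consistent that a cotorsion pair cogenerated by a single group is not
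complete. Theorem~\ref{thm:finite} uses one finite map and no additional
axiom. Its mechanism is similar to that of the classical proofs that free
complete lattices and free complete Boolean algebras need not exist: a
finitary operation is iterated transfinitely with the help of arbitrary
unions. The map $s$ was designed for the purpose. We do not know whether the
particular map proposed in \cite{GP} as a generator of trivial fibrations
yields a \wfs\ on $\Top$.
\end{rmk}

\end{document}
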